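\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.5em}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
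\DeclareMathOperator{\adj}{adj}

\title{Property (T), Arithmetic Lattices,\\ and the Optimal Exponent in Steurer's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steurer conjectured that $n$ unit vectors with polynomially small average
correlation always contain two linear-sized sets at constant squared distance.
Ebrahimnejad and Oveis Gharan disproved this with vectors that satisfy the squared
triangle inequality, have average correlation $n^{-1+o(1)}$, and allow separation
at most $(\log n)^{-1/4+o(1)}$. We improve their bound to
$O(\log\log n/\sqrt{\log n})$, which has the optimal exponent. In Steurer's original
setting, where no triangle inequality is required, our construction is optimal up to
a constant factor: the worst-case separation is $\Theta(\log\log n/\log n)$. It also
gives vertex expanders on which every reweighted random walk has $L_2$-mixing time
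$\Omega(\log^2 n/\log\log n)$, which is optimal as well. The vectors come from compact
quotients of $\mathrm{SL}_3(\R)^d$ with $d$ large.
\end{abstract}

\section{Introduction}

The $O(\sqrt{\log n})$-approximation algorithm for sparsest cut rests on a theorem
about separated sets of vectors. The \emph{average correlation} of unit vectors
$v_1,\dots,v_n$ is $\E_{i,j}|\ip{v_i}{v_j}|$, with $i,j$ independent and uniform in $[n]$.
Sets $A,B\subseteq[n]$ are \emph{$\eta$-separated} if $\norm{v_i-v_j}^2\ge\eta$ for all
$i\in A$ and $j\in B$.

\begin{theorem}[Arora--Rao--Vazirani \cite{ARV}]\label{thm:arv}
Suppose that unit vectors $v_1,\dots,v_n$ have average correlation $o(1)$ and obey the
squared triangle inequality
\begin{equation}\label{eq:tri}
 \norm{v_i-v_j}^2\le\norm{v_i-v_k}^2+\norm{v_k-v_j}^2\qquad\text{for all }i,j,k.
\end{equation}
Then some two sets of size $\Omega(n)$ are $\Omega(1/\sqrt{\log n})$-separated.
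\end{theorem}

The hypercube shows that this is tight, but its average correlation is as large as
$\Theta(1/\sqrt{\log n})$. In subexponential time, conditioning in the sum-of-squares
hierarchy \cite{BRS} makes correlations polynomially small. A better separation bound
in that regime would therefore give better algorithms, and Steurer proposed the
strongest possible one.

\begin{conjecture}[Steurer \cite{Ste}]\label{conj}
Fix $\eps>0$. Any $n$ unit vectors of average correlation at most $n^{-\eps}$, with $n$
large, have two $\Omega_\eps(1)$-separated sets of size $\Omega_\eps(n)$.
\end{conjecture}

The conjecture was recently disproved using sparse high-dimensional expanders.

\begin{theorem}[Ebrahimnejad--Oveis Gharan \cite{EO}]\label{thm:eo}
Fix $0<\beta<1/2$. For infinitely many $n$, some $n$ nonnegative unit vectors obey
\eqref{eq:tri}, have average correlation $n^{-1+o(1)}$, and have no two sets of size
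$\beta n$ separated by more than $O_\beta((\log n)^{-1/4+o(1)})$.
\end{theorem}

To our knowledge this is the best bound so far. It leaves open whether low correlation
improves Theorem~\ref{thm:arv} by a power of $\log n$; its authors suggest that the
right exponent may be $1/2$. They also derive a consequence for random walks.

\begin{definition}
The \emph{vertex expansion} $h(H)$ of an $n$-vertex graph $H$ is the minimum of
$|N(S)|/|S|$ over vertex sets with $0<|S|\le n/2$, where $N(S)$ is the set of neighbors
of $S$ outside $S$. A \emph{reweighting} of $H$ is a symmetric stochastic matrix $P$
whose off-diagonal entries vanish on non-edges. The \emph{fastest average $L_2$-mixing
time} $t_2(H)$ is the least integer $t\ge1$ such that $\tr(P^{2t})\le2$ for some
reweighting $P$.
\end{definition}

Graphs with $h(H)=\Omega(1)$ have $t_2(H)=O(\log^2n)$ by \cite{OZ}, and \cite{EO} gives
such graphs with $t_2(H)\ge(\log n)^{5/4-o(1)}$.

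\subsection{Main results}

Throughout, $\Delta_0$ is a sufficiently large absolute constant and
\[
 \ell(x)=\frac{\log\log x}{\log x}.
\]
The main theorem covers every large $n$ and every level of correlation.

\begin{theorem}\label{thm:main}
For all $n\ge\Delta\ge\Delta_0$ there are two families $u_1,\dots,u_n$ and
$v_1,\dots,v_n$ of nonnegative unit vectors, the second obeying \eqref{eq:tri}, with the
following properties.
\begin{enumerate}
\item In either family, each vector has nonzero inner product with at most $\Delta$
members. In particular, the average correlation is at most $\Delta/n$.
\item For every $0<\beta\le1/2$ and all $A,B\subseteq[n]$ with $|A|,|B|\ge\beta n$, there
are $i\in A$ and $j\in B$ with
\[
 \norm{v_i-v_j}^2\le C\log(1/\beta)\sqrt{\ell(\Delta)},
 \qquad
 \norm{u_i-u_j}^2\le C\log^2(1/\beta)\,\ell(\Delta),
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

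The choice $\Delta=n^{1/\log\log n}$ gives Theorem~\ref{thm:eo} with
$(\log n)^{-1/4+o(1)}$ replaced by
\[
 \frac{\log\log n}{\sqrt{\log n}}.
\]
So the exponent in Theorem~\ref{thm:arv} cannot be improved even at correlation
$n^{-1+o(1)}$. At correlation $n^{-\eps}$, for fixed $0<\eps<1$, the separation is
$O(\sqrt{\log\log n/\log n})$ with \eqref{eq:tri} and $O(\log\log n/\log n)$ without it.
The following converse shows how close these bounds are to the truth.

\begin{theorem}\label{thm:lower}
Let $\Delta_0\le\Delta\le n/16$. Any $n$ unit vectors of average correlation at most
$\Delta/n$ have two $\Omega(\ell(\Delta))$-separated sets of size at least $n/32$. Under
\eqref{eq:tri}, the separation can be taken to be $\Omega(1/\sqrt{\log\Delta})$.
\end{theorem}

Much of Theorem~\ref{thm:lower} is known. With $\ell(n)$ in place of $\ell(\Delta)$, the
first assertion is essentially the theorem of Spalding-Jamieson \cite{SJ} that
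$n$-point Euclidean metrics embed in the line with average distortion
$O(\sqrt{\log n/\log\log n})$. The second is a form of the local growth theorem of Chang,
Naor and Ren \cite{CNR}. We give one short proof of both, with the dependence on
$\Delta$ that is needed here.

Thus the family $(u_i)$ is optimal up to a constant factor throughout this range of
$\Delta$, and the correct separation in Conjecture~\ref{conj} is
$\Theta(\log\log n/\log n)$. The family $(v_i)$ is optimal up to a factor
$O(\sqrt{\log\log\Delta})$; we do not know whether this factor can be removed. Note that
at correlation $n^{-1+o(1)}$, Theorem~\ref{thm:lower} rules out a bound of exactly
$O(1/\sqrt{\log n})$ under \eqref{eq:tri}.

The construction also determines the worst-case mixing time.

\begin{theorem}\label{thm:mix}
Fix $0<h_*<1$. The maximum of $t_2(H)$ over $n$-vertex graphs with $h(H)\ge h_*$ is
$\Theta_{h_*}(\log^2n/\log\log n)$ as $n\to\infty$.
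\end{theorem}

The new part is the lower bound. The upper bound combines \cite{OZ} with an embedding
into the line of the quality obtained in \cite{SJ}.

\subsection{Techniques and earlier ideas}

In \cite{EO}, a $d$-dimensional complex yields separation $O(1/\sqrt d)$, and the
exponent $1/4$ arises because the complexes have degree $\exp(\Omega(d^2))$. We obtain
the same separation with $\Delta=\exp(O(d\log d))$ from a manifold
$M=\Gamma\backslash\mathrm{SL}_3(\R)^d$. Each of the $d$ factors has its own spectral gap
on $M$. The gaps add up, so large subsets of $M$ are within distance $O(1/\sqrt d)$. On
the other hand, placing a product of $d$ bump functions at each point maps $M$ to
localized unit vectors, with a Lipschitz constant independent of $d$. Finally, $M$ can be
chosen to have volume $d^{O(d)}$, so few points suffice to discretize it.

Several ingredients are borrowed. Expansion from property (T) goes back to Margulis
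\cite{Mar}, and a gap in every factor is known as a strong spectral gap (see
\cite{KS}). The flat tori of Khot and Naor \cite{KN} served as the abelian model for
$M$. The fact that shifting a product density costs only the Euclidean length of the
shift underlies \cite{Raz,KORW}. Number fields of growing degree are used in a similar
spirit in \cite{BL,Unit}, and our volume bound is a quantitative form of Hey's classical
compactness argument for division algebras. The trace argument in
Section~\ref{sec:mix} follows \cite{EO}.

\section{Preliminaries}

All implicit constants are absolute unless a subscript says otherwise. For a matrix,
$\norm{\cdot}$ is the operator norm.

\subsection{Reweighted Random Walks}

The next two results are needed only for the upper bound in Theorem~\ref{thm:mix}. Let
$H$ be a graph on $[n]$, and let $\gamma^*(H)$ be the maximum of $1-\lambda_2(P)$ over its
reweightings. Say that $w\in\R_{\ge0}^n$ \emph{covers} points $y_1,\dots,y_n$ of a
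Euclidean space if $\norm{y_i-y_j}^2\le w_i+w_j$ for every edge $ij$.

\begin{theorem}[{\cite{Roch}; see \cite[Proposition 3.1]{KLT}}]\label{thm:dual}
There are vectors $y_1,\dots,y_n$ with $\E_iy_i=0$ and $\E_i\norm{y_i}^2=1$ that are
covered by some $w$ with $\E_iw_i=\gamma^*(H)$.
\end{theorem}

\begin{theorem}[\cite{OZ}; see also \cite{KLT}]\label{thm:cheeger}
If $h(H)\ge h_*$ with $0<h_*<1$, and $w$ covers real numbers $f_1,\dots,f_n$, then
$\Var_i(f_i)=O(h_*^{-2}\,\E_iw_i)$.
\end{theorem}

\subsection{Products of Kazhdan Groups}

Let $L=\mathrm{SL}_3(\R)$. Fix a left-invariant Riemannian metric on $L$, and write $|k|$
for the distance from $k$ to the identity. Then $|k^{-1}|=|k|$ and $|kk'|\le|k|+|k'|$.
For $d\ge2$, give $G=L^d$ the product metric, so that $|g|^2=\sum_a|g_a|^2$, and let $L_a$
be its $a$-th factor. The Riemannian volume is a Haar measure, invariant on both sides.
The boxes
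\[
 Q_r=\{g\in G:\ |g_a|\le r\text{ for all }a\}
\]
satisfy $Q_r^{-1}=Q_r$ and $Q_rQ_s\subseteq Q_{r+s}$. We have $\vol(Q_r)=\omega(r)^d$, where
$\omega(r)$ is the volume of an $r$-ball in $L$, and $\omega(r)=\Omega(r^8)$ for $r\le1$.

If $\Gamma<G$ is discrete and $M=\Gamma\backslash G$ is compact, then $M$ is a closed
Riemannian manifold with $\dist(x,y)=\min\{|g|:y=xg\}$. The right action of $G$ preserves
the normalized volume $\mu$ on $M$. We use two classical theorems.

\begin{theorem}[Property (T) \cite{Kaz}; see \cite{BHV}]\label{thm:T}
There are constants $\kappa,\rho>0$ such that, for every continuous unitary representation
$\pi$ of $L$ without nonzero invariant vectors and every vector $f$, some $k\in L$ with
$|k|\le\rho$ has $\norm{\pi(k)f-f}\ge\kappa\norm f$.
\end{theorem}

\begin{theorem}[Borel density \cite{Bor}]\label{thm:borel}
If $\Gamma<G$ is discrete and cocompact, then every $\mathrm{Ad}(\Gamma)$-invariant
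subspace of the Lie algebra of $G$ is an ideal.
\end{theorem}

\begin{definition}
A discrete cocompact subgroup $\Gamma<G$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
 \prod_{a=1}^d|\det(\gamma_a-I)|\ge1\qquad\text{for all }\gamma\in\Gamma\setminus\{1\}.
\end{equation}
\end{definition}

\subsection{Orders in Division Algebras}\label{sec:orders}

Let $d\ge2$ be a power of two. The field $F=\Q(\cos\frac{\pi}{2d})$ is totally real of
degree $d$. Its real embeddings identify its ring of integers $\cO$ with a lattice in
$\R^d$, and every nonzero $m\in\cO$ has $\prod_a|m_a|\ge1$. The numbers
$2\cos\frac{j\pi}{2d}$, $0\le j<d$, are linearly independent elements of $\cO$ whose
conjugates lie in $[-2,2]$. By Hadamard's inequality, $\covol(\cO)\le(2\sqrt d)^d$.

Fix, independently of $d$, a central division algebra $D$ of dimension $9$ over $\Q$, an
order $\Lambda_0\subset D$, and an isomorphism $D\otimes\R\cong M_3(\R)$. The ring
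$\Lambda=\Lambda_0\otimes_{\mathbb Z}\cO$ is then a lattice in $M_3(\R)^d\cong\R^{9d}$, with
\begin{equation}\label{eq:covol}
 \covol(\Lambda)=\covol(\Lambda_0)^d\covol(\cO)^9\le O(\sqrt d)^{9d}.
\end{equation}
We need two standard facts \cite{Pie,Rei}: $D\otimes F$ is a division algebra because
$3\nmid d$, and the reduced characteristic polynomial of each $\lambda\in\Lambda$ has
coefficients in $\cO$. Take determinants and adjugates coordinatewise. The second fact
and the Cayley--Hamilton theorem give $\det\lambda\in\cO$ and $\adj\lambda\in\Lambda$.
The first then gives
\begin{equation}\label{eq:norm}
 \prod_{a=1}^d|\det\lambda_a|\ge1\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.
\end{equation}

\section{Admissible Lattices and the Main Technical Theorem}

This section turns any admissible subgroup into a family of vectors.

\begin{theorem}\label{thm:tech}
There is an absolute constant $C_0$ with the following property. Let $\Gamma<L^d$ be
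admissible, let $M=\Gamma\backslash L^d$, and let $n\ge d^{C_0d}\vol(M)$. Then there are
unit vectors $u_1,\dots,u_n\in\R_{\ge0}^n$ such that:
\begin{enumerate}
\item each $u_i$ has nonzero inner product with at most $e^{O(d)}n/\vol(M)$ of them;
\item for every $0<h_*<1$ there is a graph $H$ on $[n]$ with $h(H)\ge h_*$, all of whose
edges $ij$ satisfy
\[
 \norm{u_i-u_j}^2=O\Bigl(\frac1{(1-h_*)d}\Bigr).
\]
\end{enumerate}
\end{theorem}

The first step is a spectral gap that grows linearly with $d$.

\begin{lemma}[Spectral Gap]\label{lem:gap}
There is an absolute constant $0<c\le1$ such that every Lipschitz $f:M\to\R$ satisfies
$\int_M|\nabla f|^2\,d\mu\ge c\,d\,\Var_\mu(f)$.
\end{lemma}

\begin{proof}
Fix $a\in[d]$. We first show that $\Gamma L_a$ is dense in $G$. Its closure $K$ is a Lie
subgroup, because $L_a$ is normal. The Lie algebra of $K$ is
$\mathrm{Ad}(\Gamma)$-invariant, so by Theorem~\ref{thm:borel} the identity component of
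$K$ is $K^0=\prod_{b\in J}L_b$ for some set $J\ni a$. As $K^0$ is open in $K$, we have
$K=\Gamma K^0$, and the map $K^0\to\Gamma\backslash K$ is continuous, open and onto. Its
target is closed in $M$, hence compact, while $K^0$ is not compact. So the map is not
injective, and $K^0$ contains some $\gamma\in\Gamma\setminus\{1\}$. By \eqref{eq:adm}, no
coordinate of $\gamma$ is the identity. Therefore $J=[d]$ and $K=G$.

Suppose that a function in $L^2(M)$ is invariant under $L_a$. Its lift to $G$ does not
depend on the $a$-th coordinate, up to null sets, so the lift is left-invariant under
$\Gamma L_a$. Translation is continuous on $L^1_{\mathrm{loc}}(G)$, so the lift is
left-invariant under $G$ and hence constant. Thus Theorem~\ref{thm:T} applies to the
action of $L_a$ on the mean-zero functions in $L^2(M)$.

Let $f$ be smooth with mean zero, and let $\nabla_af$ be the component of its gradient
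along $L_a$. Take $k\in L_a$ from Theorem~\ref{thm:T}, and a shortest unit-speed path
$k(s)$ from $1$ to $k$ in $L_a$. By left-invariance of the metric, each curve
$s\mapsto xk(s)$ has unit speed and is tangent to the $a$-th factor. Minkowski's integral
inequality and the invariance of $\mu$ give
\[
 \kappa\norm f_2\le\norm{f(\cdot\,k)-f}_2
 \le\int_0^{|k|}\bigl\|\,|\nabla_af|(\cdot\,k(s))\bigr\|_2\,ds
 \le\rho\,\norm{\nabla_af}_2.
\]
Square and sum over $a$, using $|\nabla f|^2=\sum_a|\nabla_af|^2$. The result extends to
Lipschitz functions because smooth functions are dense in the Sobolev space $W^{1,2}(M)$.
\end{proof}

\begin{lemma}[Discretization]\label{lem:cells}
If $C_0$ is large enough, $M$ has a measurable partition into cells $X_1,\dots,X_n$, each of
diameter at most $1/\sqrt d$, with $\frac1{2n}\le\mu(X_i)\le\frac2n$.
\end{lemma}

\begin{proof}
Choose $0<r_0\le1$ so that $|k|\le2r_0$ implies $|\det(k-I)|<1$ for $k\in L$. For every
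$x=\Gamma g$, the map $k\mapsto xk$ is injective on $Q_{r_0}$. Indeed, if
$\gamma gk=gk'$ with $k,k'\in Q_{r_0}$, then $g^{-1}\gamma g\in Q_{2r_0}$, and
\eqref{eq:adm} forces $\gamma=1$. The open ball of radius $1/(4\sqrt d)$ about $x$
contains $xQ_{r_0/(5d)}$. Its volume is therefore at least
$\omega(r_0/(5d))^d\ge d^{-C_0d}$ for a suitable $C_0$, so its $\mu$-measure is at least
$1/n$.

Take a maximal subset of $M$ with pairwise distances at least $1/(2\sqrt d)$, and form its
Voronoi partition, breaking ties by a fixed order. Each part $Y$ has diameter at most
$1/\sqrt d$ and contains a ball as above, so $n\mu(Y)\ge1$. Round the numbers $n\mu(Y)$ up
or down to integers $n_Y$ with sum $n$. Each changes by a factor of at most $2$. Now split
each $Y$ into $n_Y$ sets of equal measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Fix a smooth $\phi:L\to\R_{\ge0}$ that is supported in the unit ball and has
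$\norm\phi_2=1$. Put $\phi_k(y)=\phi(k^{-1}y)$. Then $\norm{\phi_k-\phi}_2=O(|k|)$: for
$|k|\le1$ this follows from smoothness and compact support, and otherwise it is trivial.
For $g\in G$ let $\Phi_g=\phi_{g_1}\otimes\dots\otimes\phi_{g_d}\in L^2(G)$, and let
$\Phi=\phi^{\otimes d}$. Since each $\ip{\phi_{g_a}}{\phi}$ lies in $[0,1]$,
\begin{equation}\label{eq:bump}
 \norm{\Phi_g-\Phi}_2^2=2-2\prod_a\ip{\phi_{g_a}}{\phi}
 \le2\sum_a\bigl(1-\ip{\phi_{g_a}}{\phi}\bigr)
 =\sum_a\norm{\phi_{g_a}-\phi}_2^2=O(|g|^2).
\end{equation}

Take the cells of Lemma~\ref{lem:cells}. For $x\in M$, the sets
$G_j(x)=\{k\in G:xk\in X_j\}$ partition $G$. Hence
\[
 u(x)=\bigl(\norm{\Phi\,\mathbf 1_{G_j(x)}}_2\bigr)_{j\in[n]}
\]
is a nonnegative unit vector. The substitution $k\mapsto gk$ shows that the $j$-th
coordinate of $u(xg)$ is $\norm{\Phi_g\mathbf 1_{G_j(x)}}_2$. So
\[
 \norm{u(xg)-u(x)}^2\le\sum_j\norm{(\Phi_g-\Phi)\mathbf 1_{G_j(x)}}_2^2
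 =\norm{\Phi_g-\Phi}_2^2 .
\]
By \eqref{eq:bump}, the map $u:M\to\R^n$ is $O(1)$-Lipschitz. Choose points $x_i\in X_i$
and set $u_i=u(x_i)$.

For (i), suppose that $\ip{u_i}{u_j}\ne0$. Since $\Phi$ is supported in $Q_1$, some cell
meets both $x_iQ_1$ and $x_jQ_1$. Two points of one cell differ by an element of $Q_1$, so
$x_j\in x_iQ_3$ and $X_j\subseteq x_iQ_4$. As $\mu(x_iQ_4)\le\omega(4)^d/\vol(M)$, there are
at most $2n\,\omega(4)^d/\vol(M)$ such indices $j$.

For (ii), let $r^2=16/(c(1-h_*))$, and join distinct $i,j$ in $H$ when
$\dist(x_i,x_j)\le(r+2)/\sqrt d$. The bound on $\norm{u_i-u_j}^2$ holds because $u$ is
Lipschitz. Suppose that $0<|S|\le n/2$ and $|N(S)|<h_*|S|$. Then
$T=[n]\setminus(S\cup N(S))$ has more than $(1-h_*)n/2$ elements. The function
\[
 f(x)=\min\Bigl\{1,\ \frac{\sqrt d}{r}\,\dist\Bigl(x,\bigcup_{i\in S}X_i\Bigr)\Bigr\}
\]
is $0$ on the cells indexed by $S$ and $1$ on those indexed by $T$. These are its extreme
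values, so $\nabla f=0$ almost everywhere on these cells. Lemma~\ref{lem:gap} gives
\[
 \frac d{r^2}\cdot\frac{2|N(S)|}n\ \ge\ \int_M|\nabla f|^2\,d\mu\ \ge\ c\,d\,\Var_\mu(f)
 \ \ge\ c\,d\cdot\frac{|S|}{2n}\cdot\frac{|T|}{2n}.
\]
Thus $|N(S)|\ge cr^2(1-h_*)|S|/16=|S|$, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

To apply Theorem~\ref{thm:tech} we need admissible subgroups of prescribed covolume,
starting from $d^{O(d)}$.

\begin{lemma}[Small Covolume]\label{lem:vol}
There is an absolute constant $C_1$ such that, for every power of two $d\ge2$ and every
$V\ge d^{C_1d}$, some admissible $\Gamma<G=L^d$ has $V/2<\vol(\Gamma\backslash G)\le V$.
\end{lemma}

\begin{proof}
Let $\Gamma_0=\Lambda\cap G$, with $\Lambda$ as in Section~\ref{sec:orders}. It is discrete,
and it is a group because $\Lambda$ is closed under products and adjugates. Applying
\eqref{eq:norm} to $\gamma-1$ gives \eqref{eq:adm}. We show that $\Gamma_0\backslash G$ is
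compact and has volume at most $d^{O(d)}$.

Right multiplication by $g\in G$ preserves Lebesgue measure on $M_3(\R)^d$, so $\Lambda g$
has the same covolume as $\Lambda$. By \eqref{eq:covol} and Minkowski's convex body theorem,
there is a number $1\le R=O(\sqrt d)$ such that for each $g$ we can choose a nonzero
$\lambda\in\Lambda$ for which $b=\lambda g$ has $\norm{b_a}\le R$ for all $a$. Put
$m=\det\lambda=\det b$. Then $m\in\cO$, $|m_a|\le R^3$, and $\prod_a|m_a|\ge1$. Label $g$
with the following data.
\begin{enumerate}
\item The element $m$. Distinct elements of $\cO$ differ by at least $1$ in some
coordinate, so there are at most $(2R^3+1)^d$ possibilities.
\item The class of $\lambda$ in $\Lambda/m\Lambda$. Given $m$, there are
$\prod_a|m_a|^9\le R^{27d}$ possibilities.
\item The entries of each $b_a$, rounded down to multiples of $|m_a|/(6R^2)$. Given $m$,
there are at most $\prod_a(14R^3/|m_a|)^9\le(14R^3)^{9d}$ possibilities.
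\end{enumerate}
In total there are at most $d^{O(d)}$ labels.

Suppose that $g'$, with associated $\lambda'$ and $b'$, has the same label as $g$. Write
$\lambda'=\lambda+m\xi$ with $\xi\in\Lambda$. Then
\[
 \gamma:=\lambda^{-1}\lambda'=1+(\adj\lambda)\,\xi
\]
lies in $\Lambda$ and has determinant $1$, so $\gamma\in\Gamma_0$. Moreover,
$\gamma g'=\lambda^{-1}b'=g\,b^{-1}b'$. The three singular values of $b_a$ are at most $R$
and have product $|m_a|$. Hence
\[
 \norm{b_a^{-1}b'_a-I}\le\norm{b_a^{-1}}\,\norm{b'_a-b_a}
 \le\frac{R^2}{|m_a|}\cdot\frac{3|m_a|}{6R^2}=\frac12 .
\]
So $g'\in\Gamma_0\,g\,U^d$, where $U=\{k\in L:\norm{k-I}\le1/2\}$ is a fixed compact set.
Thus $\Gamma_0\backslash G$ is covered by the images of at most $d^{O(d)}$ translates of
$U^d$. It is therefore compact, with volume at most $d^{O(d)}$.

It remains to adjust the volume. For $s\ge1$ let $\Gamma_s$ be the kernel of
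$\Gamma_0\to(\Lambda/2^s\Lambda)^\times$. Since $[\Gamma_0:\Gamma_1]\le2^{9d}$, we have
$\vol(\Gamma_1\backslash G)\le d^{C_1d}$ for an absolute $C_1$. The quotient
$\Gamma_1/\Gamma_s$ embeds in the multiplicative group $1+2\Lambda/2^s\Lambda$, so it is a
finite $2$-group. Its order tends to infinity with $s$, because $\Gamma_1$ is infinite
(it is cocompact in $G$) and $\bigcap_s\Gamma_s=\{1\}$. A finite $2$-group has subgroups of
every index dividing its order. Hence $\Gamma_1$ has a subgroup of index $2^j$ for each
$j\ge0$. All these subgroups are admissible, and one of them has covolume in $(V/2,V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_2\ge C_0+C_1$ be a large absolute constant, and let $d$ be the largest power of two
with $d^{C_2d}\le\Delta$. For $\Delta\ge\Delta_0$ we have $d\ge2$ and
$1/d=O(\ell(\Delta))$. Apply Lemma~\ref{lem:vol} with $V=nd^{-C_0d}\ge d^{C_1d}$, and then
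apply Theorem~\ref{thm:tech}. This gives nonnegative unit vectors $u_1,\dots,u_n$. If $C_2$
is large enough, each has nonzero inner product with at most
$2e^{O(d)}d^{C_0d}\le d^{C_2d}\le\Delta$ of them.

Let $H$ be the graph from Theorem~\ref{thm:tech} for $h_*=1/2$, and let
$|A|,|B|\ge\beta n$. Adding its neighbors enlarges a set of at most $n/2$ vertices by a
factor of at least $3/2$. So the neighborhoods of $A$ and $B$ of radius $O(\log(1/\beta))$
each have more than $n/2$ vertices, and they meet. Summing edge lengths along the resulting
path gives $i\in A$ and $j\in B$ with
\begin{equation}\label{eq:close}
 \norm{u_i-u_j}=O\bigl(\log(1/\beta)/\sqrt d\bigr)
 =O\bigl(\log(1/\beta)\sqrt{\ell(\Delta)}\bigr).
\end{equation}
This proves the assertions about $(u_i)$.

For $(v_i)$ we use the standard embedding of $\ell_1$ into squared Euclidean distance. Give
$[n]\times[0,1]$ the product of counting and Lebesgue measure, and let $v_i$ be the indicator
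function of $\{(k,s):s<u_i(k)^2\}$. These are unit vectors in $L^2$. The $n$ sets generate a
finite algebra, and in the basis of normalized indicators of its atoms the $v_i$ are
finite-dimensional nonnegative vectors. We have
\[
 \ip{v_i}{v_j}=\sum_k\min\{u_i(k)^2,u_j(k)^2\},\qquad
 \norm{v_i-v_j}^2=\sum_k\bigl|u_i(k)^2-u_j(k)^2\bigr|.
\]
The first identity shows that $\ip{v_i}{v_j}=0$ whenever $\ip{u_i}{u_j}=0$, which gives (i).
The second gives \eqref{eq:tri}. By Cauchy--Schwarz it also gives
\[
 \norm{v_i-v_j}^2\le\norm{u_i-u_j}\,\norm{u_i+u_j}\le2\norm{u_i-u_j},
\]
so (ii) follows from \eqref{eq:close}.
\end{proof}

\section{Separated Sets and Optimality}

Theorem~\ref{thm:lower} follows from the next lemma. The proof perturbs a random Gaussian
projection to make it nearly Lipschitz. It uses a version of the I--MMSE identity
\cite{GSV}. Gaussian concentration plays a related role in \cite{ARV,Rot}.

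\begin{lemma}[Separation]\label{lem:sep}
Let $\Delta\ge\Delta_0$, and let $v_1,\dots,v_n$ be points of a Euclidean space. Suppose that
for each $i$, at most $\min\{\Delta,n/2\}$ indices $j$ have $\norm{v_i-v_j}\le1$. Then there
are two $\Omega(\ell(\Delta))$-separated sets of size at least $n/16$. Under \eqref{eq:tri},
the separation can be taken to be $\Omega(1/\sqrt{\log\Delta})$.
\end{lemma}

\begin{proof}
Let $z$ be a standard Gaussian vector, and let $J_i=\{j:\norm{v_j-v_i}\le1/2\}$. Define the
following functions of $z$ and of a parameter $\tau\ge0$:
\begin{gather*}
 w_{ij}=\exp\Bigl(\tau\ip z{v_j-v_i}-\frac{\tau^2}2\norm{v_j-v_i}^2\Bigr),\\
 Z_i=\sum_{j\in J_i}w_{ij},\qquad q_{ij}=\frac{w_{ij}}{Z_i},\qquad
 m_i=\sum_{j\in J_i}q_{ij}(v_j-v_i).
\end{gather*}
We have $\nabla_z\log Z_i=\tau m_i$ and $\nabla_zq_{ij}=\tau q_{ij}(v_j-v_i-m_i)$. Gaussian
integration by parts gives
\[
 \frac{d}{d\tau}\E\log Z_i
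 =\E\sum_{j\in J_i}q_{ij}\bigl(\ip z{v_j-v_i}-\tau\norm{v_j-v_i}^2\bigr)
 =-\tau\,\E\norm{m_i}^2 .
\]
Since $Z_i\le\Delta$ at $\tau=0$ and $Z_i\ge w_{ii}=1$ always, we get
$\int_0^\infty\tau\,\E\norm{m_i}^2\,d\tau\le\log\Delta$.

Let $\tau_0=200\sqrt{\log\Delta}$ and $\tau_1=e^T\tau_0$, where $T\ge1$ is chosen at the end.
Let $\nu$ be the probability measure $d\tau/(T\tau)$ on $[\tau_0,\tau_1]$, and set
\[
 F_i=\ip z{v_i}+\int\frac{\log Z_i}\tau\,d\nu,\qquad
 R_i=\Bigl(\int\tau^2\norm{m_i}^2\,d\nu\Bigr)^{1/2} .
\]
Then $\E R_i^2\le(\log\Delta)/T$.

\smallskip\noindent\emph{Choosing the sets.}
The $z$-gradient of $F_i-\ip z{v_i}$ is $\int m_i\,d\nu$, which has norm at most
$R_i/\tau_0$. By the Gaussian Poincar\'e inequality, $F_i-\ip z{v_i}$ has variance at most
$200^{-2}$. It is therefore within $0.1$ of its mean except with probability at most $1/400$.
If $\norm{v_i-v_j}>1$, then $\ip z{v_i-v_j}$ has density at most $1/\sqrt{2\pi}$, and so
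\[
 \Pr\bigl[|F_i-F_j|\le0.1\bigr]\le\frac{0.6}{\sqrt{2\pi}}+\frac2{400}<\frac14 .
\]
Call $i$ \emph{good} if $R_i^2\le32(\log\Delta)/T$ and $\ip z{v_j-v_i}\le2\sqrt{\log\Delta}$
for all $j$ with $\norm{v_j-v_i}\le1$. An index fails to be good with probability at most
$1/32+\Delta\cdot\Delta^{-2}\le1/16$.

At least half of all ordered pairs have $\norm{v_i-v_j}>1$. So we can fix $z$ such that at
least $n^2/4$ ordered pairs consist of two good indices with $|F_i-F_j|>0.1$. In particular,
at least $n/2$ indices are good. Let $A$ and $B$ be the $\lceil n/16\rceil$ good indices with
the smallest and the largest values of $F$, respectively. Then
\begin{equation}\label{eq:gapF}
 \min_BF-\max_AF>0.1 .
\end{equation}
Indeed, otherwise each of the pairs above would contain a good index with value below
$\max_AF$ or above $\min_BF$. There are fewer than $n/8$ such indices, and they lie in fewer
than $n^2/4$ ordered pairs.

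\smallskip\noindent\emph{Bounding the separation.}
Let $i\in B$, $k\in A$ and $\delta=\norm{v_i-v_k}$. We may assume $\delta\le1/2$. Each
$j\in J_i\setminus J_k$ has $1/2<\norm{v_j-v_k}\le1$. Since $k$ is good, for $\tau\ge\tau_0$
such a $j$ has $w_{kj}\le\exp(2\tau\sqrt{\log\Delta}-\tau^2/8)\le1/\Delta$. Hence
$\sum_{j\in J_i}w_{kj}\le Z_k+1\le2Z_k$. By Jensen's inequality,
\[
 \log\frac{2Z_k}{Z_i}\ge\log\sum_{j\in J_i}q_{ij}\frac{w_{kj}}{w_{ij}}
 \ge\tau\ip z{v_i-v_k}
 -\frac{\tau^2}2\sum_{j\in J_i}q_{ij}\bigl(\norm{v_j-v_k}^2-\norm{v_j-v_i}^2\bigr).
\]
The last sum equals $\delta^2+2\ip{m_i}{v_i-v_k}$, and under \eqref{eq:tri} it is at most
$\delta^2$. Divide by $\tau$, integrate against $\nu$, and use \eqref{eq:gapF}:
\[
 0.1<F_i-F_k\le\frac{\log2}{\tau_0}+\frac{\tau_1}2\delta^2+R_i\delta .
\]
The first term on the right is below $0.01$. Under \eqref{eq:tri} the term $R_i\delta$ can be
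omitted, and $T=1$ gives $\delta^2=\Omega(1/\sqrt{\log\Delta})$. In general, take
$T=1+\frac14\log\log\Delta$. Then $\tau_1=O((\log\Delta)^{3/4})$ and
$R_i^2=O(1/\ell(\Delta))$, so $\delta^2=\Omega(\ell(\Delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Unit vectors at distance at most $1$ have inner product at least $1/2$, so there are at most
$2\Delta n$ such ordered pairs. Hence some $n'\ge n/2$ indices each have at most
$4\Delta\le n'/2$ indices within distance $1$. Apply Lemma~\ref{lem:sep} to these $n'$
vectors, with $4\Delta$ in place of $\Delta$.
\end{proof}

\section{Vertex Expanders and the Fastest Mixing Time}\label{sec:mix}

The lower bound in Theorem~\ref{thm:mix} uses a variant of the trace lemma of \cite{EO}.

\begin{lemma}[Trace Bound]\label{lem:trace}
Let $u_1,\dots,u_n$ be unit vectors, each having nonzero inner product with at most $\Delta$
of them. Suppose that $\norm{u_i-u_j}^2\le\eta\le2$ on the edges of a graph $H$. Then every
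reweighting $P$ of $H$ and every integer $t\ge1$ satisfy
\[
 \tr(P^{2t})\ge\frac n\Delta\Bigl(1-\frac\eta2\Bigr)^{2t}.
\]
\end{lemma}

\begin{proof}
The Gram matrix $W$ is positive semidefinite with trace $n$, and $\norm W\le\Delta$ because
its absolute row sums are at most $\Delta$. Let $e_s$ be an orthonormal eigenbasis of $P$,
with eigenvalues $\lambda_s$. The numbers $p_s=\ip{e_s}{We_s}/n$ lie in $[0,\Delta/n]$ and sum
to $1$. Also $\sum_sp_s\lambda_s=\frac1n\sum_{i,j}P_{ij}W_{ij}\ge1-\eta/2$. By convexity,
$(1-\eta/2)^{2t}\le\sum_sp_s\lambda_s^{2t}\le\frac\Delta n\tr(P^{2t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
For the lower bound, take the vectors $u_i$ constructed in Section~\ref{sec:main} with
$\Delta=\sqrt n$, and the graph $H$ that Theorem~\ref{thm:tech} provides for $h_*$.
Lemma~\ref{lem:trace} applies with $\eta=O_{h_*}(\ell(n))$. For large $n$, every reweighting
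therefore satisfies
\[
 \tr(P^{2t})\ge\sqrt n\,\exp\bigl(-O_{h_*}(t\,\ell(n))\bigr).
\]
Hence $t_2(H)=\Omega_{h_*}(\log n/\ell(n))=\Omega_{h_*}(\log^2n/\log\log n)$.

For the upper bound, let $h(H)\ge h_*$, and take the vectors $y_i$ and the cover $w$ from
Theorem~\ref{thm:dual}. For any $1$-Lipschitz real function $f$, the numbers $f(y_i)$ are also
covered by $w$. By Theorem~\ref{thm:cheeger}, their variance is $O(h_*^{-2}\gamma^*(H))$. We
exhibit such a function with variance $\Omega(\ell(n))$.

Suppose first that more than half of the $y_i$ lie within $1/4$ of some $y_k$. The numbers
$\norm{y_i-y_k}$ have second moment at least $1$ and median at most $1/4$. Their mean is within
one standard deviation $\sigma$ of their median, so $1\le\sigma^2+(\sigma+1/4)^2$ and
$\sigma\ge1/2$. Otherwise, Lemma~\ref{lem:sep} applies to the points $4y_i$ with $\Delta=n$.
The distance to one of the two resulting sets then has variance $\Omega(\ell(n))$.

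Thus $\gamma^*=\gamma^*(H)=\Omega(h_*^2\,\ell(n))$. If $P$ attains this gap, then
$P'=(I+P)/2$ is a reweighting with nonnegative eigenvalues, and
$\tr((P')^{2t})\le1+ne^{-\gamma^*t}$. So
$t_2(H)\le\lceil(\log n)/\gamma^*\rceil=O_{h_*}(\log^2n/\log\log n)$.
\end{proof}

\end{document}
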